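# A short proof of Shelah's theorem on Kalikow's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that Kalikow's problem has a negative answer after Cohen reals are added above a partition cardinal. We give a one-page proof that uses only indiscernibles, Skolem hulls and the basic properties of forcing. It needs indiscernibles of order type $\omega$ instead of $\omega_1\cdot\omega$, and so it determines the exact consistency strength of the negative answer. We also give short proofs of Shelah's positive theorem and of his result for $\aleph_\omega$.

## 1. Introduction

Write $x=^*y$ if the sequences $x$ and $y$ agree at all but finitely many places. A function $F:\lambda^{<\omega}\to\kappa$ induces a map $f:\lambda^\omega\to\kappa^\omega$ by $f(x)(i)=F(x{\restriction}i)$. The *Kalikow property* $\mathrm{KL}(\lambda,\kappa)$ says that some such $F$ satisfies
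$$x=^*y\iff f(x)=^*f(y)\qquad\text{for all }x,y\in\lambda^\omega .$$
The property persists when $\lambda$ decreases or $\kappa$ increases.

The relation $\lambda\to(\delta)^{<\omega}_\mu$ says that every colouring of $[\lambda]^{<\omega}$ with $\mu$ colours has a set $I\subseteq\lambda$ of order type $\delta$ such that each $[I]^n$ is monochromatic. Cohen forcing $\mathbb C_\chi$ consists of the finite partial functions from $\chi\times\omega$ to $2$.

### Previous results

Kalikow [4] proved $\mathrm{KL}(\aleph_1,2)$ and asked whether ZFC proves $\mathrm{KL}(2^{\aleph_0},2)$; see [7, Problem 15.15]. Shelah answered this with the main theorem of [9]. (References to [9] follow the arXiv numbering.)

> **Shelah's theorem** [9, Theorem 2.1]. If $\lambda\to(\omega_1\cdot\omega)^{<\omega}_{2^\kappa}$ and $2^\kappa<\lambda\le\chi$, then $\mathbb C_\chi$ forces $\neg\mathrm{KL}(\lambda,\kappa)$, and hence $\neg\mathrm{KL}(2^{\aleph_0},2)$.

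He remarks that order type $\omega^3$ suffices, and states without proof that $\omega^2$ does [9, Remark 2.2]. He also indicates how to obtain a failure at $\aleph_\omega$, and proves a positive theorem which shows that large cardinals are needed. I know of no other proof of his theorem. Dougherty [3] used the same kinds of models for a related problem on coverings of $\lambda^\omega$.

### What is new

We give a much shorter proof of the following stronger statement.

**Theorem 1.** *Let $\kappa$ be infinite and suppose that $\lambda\to(\omega)^{<\omega}_{2^\kappa}$. Then every $\mathbb C_\chi$ forces $\neg\mathrm{KL}(\lambda,\kappa)$. If $\chi\ge\lambda$, it also forces $\neg\mathrm{KL}(2^{\aleph_0},2)$.*

As in [9], $\kappa$ is infinite. The finite case follows from the case $\kappa=\omega$ by fact (F1) of Section 4.

We keep three ideas from Shelah's proof: the limit argument of Step 1, restricting a condition to a submodel, and comparing two sequences through a third. His proof carries these out in a system of models $N_u$, imported from [8], with $N_u\cap N_v=N_{u\cap v}$ and commuting isomorphisms. Conditions are moved through this system in several rounds. Two changes remove all of that.

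* Our third sequence has the constant $0$, rather than another indiscernible, at the coordinate being varied. A single term and a single round of copying then suffice.
* We choose that coordinate after the condition to be contradicted. Finite blocks of indiscernibles then suffice, and compatibility is a finite count.

Section 2 is the whole proof of Theorem 1, and it quotes no result beyond textbook facts. The later sections are supplements. Section 3 reproves Shelah's positive theorem. Section 4 deduces that $\neg\mathrm{KL}(2^{\aleph_0},2)$ is equiconsistent with an $\omega$-Erdős cardinal, which closes the gap between the bounds in [9]. Section 5 treats $\aleph_\omega$.

## 2. Proof of Theorem 1

The second assertion follows from the first, since $\mathbb C_\chi$ forces $2^{\aleph_0}\ge\chi$. For the first, let $\dot F$ name a function $\lambda^{<\omega}\to\kappa$, with induced map $\dot f$. Suppose that $p_0$ forces that $\dot F$ witnesses $\mathrm{KL}(\lambda,\kappa)$.

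Take a large regular $\theta$. Expand $(H_\theta,\in)$ by constants for $\mathbb C_\chi$, for each ordinal below $\kappa$, and for the two sets
$$\{(r,s,\xi): r\Vdash\dot F(s)=\xi\},\qquad \{(r,s,t): r\Vdash \dot F(s)=\dot F(t)\}.$$
Add Skolem functions and call the result $\mathfrak A$. For a term $\tau(v_0,\dots,v_{l-1})$ and $y\in\lambda^\omega$, write $\tau(y)$ for $\tau(y(0),\dots,y(l-1))$.

There are at most $2^\kappa$ types of finite tuples. So the partition relation gives a subset of $\lambda$ of order type $\omega$ that is order-indiscernible in $\mathfrak A$. Cut it into consecutive blocks $X_0<X_1<\cdots$ with $|X_m|=m+3$. Fix $x\in\prod_mX_m$ and put
$$Y=\Big\{y\in\prod_m X_m: y=^*x\Big\}.$$
Forcing does not change $Y$, and all members of $Y$ have the same type in $\mathfrak A$.

**Step 1.** *There are $p\supseteq p_0$, $y\in Y$ and $n<\omega$ such that $p\Vdash\dot f(y')\ne\dot f(y)$ whenever $y'\in Y$ differs from $y$ at exactly one coordinate and that coordinate is at least $n$.*

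Work in a generic extension containing $p_0$, and suppose that no pair $y,n$ has this property there. Starting from $x$, we can then change one entry at a time, at coordinates $m_0<m_1<\cdots$, without ever changing the value of $f$. Let $z$ be the limit. Each initial segment of $z$ occurs at a finite stage, so $f(z)=f(x)$. But $z\ne^*x$, a contradiction. So such a pair exists, and some $p\supseteq p_0$ forces that it works.

Now fix $m\ge\max(n,|p|)$. For $\alpha<\lambda$, let $y^\alpha$ be $y$ with its $m$-th entry replaced by $\alpha$. Since $y=^*y^0$, there are $q\supseteq p$, $k<\omega$ and $\sigma\in\kappa^k$ such that $q$ forces the following equation for $\alpha=y(m)$:
$$\dot f(y^\alpha)=\sigma\cup\big(\dot f(y^0){\restriction}[k,\omega)\big).\tag{$*_\alpha$}$$
The right side does not depend on $\alpha$.

**Step 2.** *There is a term $\tau$ such that $\tau(y)\subseteq q$ and, for every $\alpha\in X_m$, the set $q_\alpha=\tau(y^\alpha)$ is a condition forcing $(*_\alpha)$.*

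Let $N\prec\mathfrak A$ be the Skolem hull of the entries of $y$. The set $q\cap N$ is finite, so it belongs to $N$. Write it as $\tau(y)$.

Equation $(*_{y(m)})$ is the conjunction of the statements
$$\dot F(y{\restriction}i)=\sigma(i)\quad(i<k),\qquad \dot F(y{\restriction}i)=\dot F(y^0{\restriction}i)\quad(i\ge k).$$
The condition $q\cap N$ forces each of them. Otherwise, by elementarity, some $r\supseteq q\cap N$ in $N$ forces the negation of one. Since $r$ is finite, $\operatorname{dom}r\subseteq N$. So $r$ is compatible with $q$, which is impossible.

For each $i$, the assertion that $\tau(y)$ is a condition forcing the $i$-th statement is a first-order property in $\mathfrak A$ of finitely many entries of $y$. It therefore holds of $y^\alpha$ as well. Since $(y^\alpha)^0=y^0$, this shows that $q_\alpha$ forces $(*_\alpha)$.

**Step 3.** *For some $\alpha\in X_m\setminus\{y(m)\}$, the union $p\cup q_{y(m)}\cup q_\alpha$ is a condition.*

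Suppose that $j\in\operatorname{dom}q_\alpha\cap\operatorname{dom}q_\beta$, where $\alpha<\beta$ are in $X_m$. Then $j=a(y^\alpha)=b(y^\beta)$ for some terms $a,b$. By indiscernibility, $a(y^\gamma)=b(y^\delta)$ for all $\gamma<\delta$ in $X_m$. Taking three elements $\gamma<\gamma'<\delta$ gives $a(y^\gamma)=a(y^{\gamma'})$. By indiscernibility again, $a(y^\gamma)=j$ for all $\gamma\in X_m$. Since the $y^\gamma$ have the same type, all the $q_\gamma$ are defined at $j$ and agree there.

Thus each $j$ either lies in the domain of at most one $q_\gamma$ or gets the same value from all of them. In particular, the $q_\gamma$ are pairwise compatible. Moreover $p$ is compatible with $q_{y(m)}$, as both are contained in $q$. So $p$ can conflict with a $q_\gamma$ only at a point $j$ of the first kind, and hence it conflicts with $q_\gamma$ for at most $|p|\le m$ values of $\gamma$. Since $|X_m|=m+3$, the required $\alpha$ exists.

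The condition in Step 3 extends $p$ and forces both $(*_\alpha)$ and $(*_{y(m)})$. It therefore forces $\dot f(y^\alpha)=\dot f(y)$, contradicting Step 1. ∎

## 3. The positive theorem

From now on, an *algebra* has countably many finitary operations, and $\operatorname{cl}$ denotes closure under them. Following [9], let $\mathrm{Pr}^\star(\lambda)$ say that some algebra on $\lambda$ has this property: for every $x\in\lambda^\omega$,
$$x(l)\in\operatorname{cl}\{x(i):i>l\}\quad\text{for all but finitely many }l.$$

Composing witnesses shows that $\mathrm{KL}$ is transitive: $\mathrm{KL}(\lambda,\mu)$ and $\mathrm{KL}(\mu,\kappa)$ imply $\mathrm{KL}(\lambda,\kappa)$. Also $\mathrm{KL}(\omega,2)$ holds. To see this, let $F(s)=1$ exactly when $s$ has length $2^i(2j+1)$ and $s(i)=j$, so that $f(x)$ codes the graph of $x$.

**Theorem 2** (Shelah [9, Theorem 3.6]). *If $\lambda\le2^{\aleph_0}$ and $\mathrm{Pr}^\star(\lambda)$ holds, then $\mathrm{KL}(\lambda,\omega)$ holds, and hence so does $\mathrm{KL}(\lambda,2)$.*

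*Proof.* Fix distinct $\eta_\alpha\in2^\omega$ for $\alpha<\lambda$, and an algebra witnessing $\mathrm{Pr}^\star(\lambda)$. Enumerate its terms in the variables $v_0,v_1,\dots$. Write $\tau(x)$ for the value of $\tau$ under $v_i\mapsto x(i)$. For $l<n$ define two finite sets of terms.

* $S_{l,n}$ consists of those of the first $n$ terms that use only $v_{l+1},\dots,v_{n-1}$.
* $T_{l,n}$ consists of the terms obtained from some $v_i$ with $i<l$ by substituting a member of $S_{k,n}$ for $v_k$, successively for $k=i,\dots,l-1$. These terms use only $v_l,\dots,v_{n-1}$.

Let $d_x(l)$ be the least $n>l$ such that $x(l)=\tau(x)$ for some $\tau\in S_{l,n}$. It is defined for all but finitely many $l$. Let $F(x{\restriction}n)$ be the finite set of triples
$$\big(l,\ \tau,\ \langle\eta_{t(x)}{\restriction}n: t\in T_{l,n}\rangle\big)\quad\text{with }d_x(l)=n,\ \ \tau\in S_{l,n},\ \ x(l)=\tau(x).$$
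This depends only on $x{\restriction}n$, and $F$ has countably many possible values.

Triples with first entry $l$ occur for at most one $n$, and both they and this $n$ depend only on $x{\restriction}[l,\omega)$. Hence $x=^*y$ implies $f(x)=^*f(y)$.

Conversely, suppose that $f(x)=^*f(y)$. Then there is $l_0$ such that, for all $l\ge l_0$, the numbers $d_x(l)$ and $d_y(l)$ are defined and have a common value $d(l)$, and some $\tau_l\in S_{l,d(l)}$ satisfies both $x(l)=\tau_l(x)$ and $y(l)=\tau_l(y)$.

Fix $i\ge l_0$. Since $d$ is unbounded, infinitely many $l>i$ satisfy $d(l)\ge d(k)$ for all $k\in[i,l)$. Take such an $l$ and put $n=d(l)$. Then $\tau_k\in S_{k,n}$ for $i\le k<l$. Starting from $v_i$ and substituting these terms successively gives $t\in T_{l,n}$ with $t(x)=x(i)$ and $t(y)=y(i)$. For large $l$ we have $F(x{\restriction}n)=F(y{\restriction}n)$, and so $\eta_{x(i)}{\restriction}n=\eta_{y(i)}{\restriction}n$. As $n$ can be arbitrarily large, $x(i)=y(i)$. ∎

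## 4. The exact consistency strength

A subset $A$ of an algebra is *free* if $a\notin\operatorname{cl}(A\setminus\{a\})$ for all $a\in A$. Let $\mathrm{Fr}(\lambda)$ say that every algebra on $\lambda$ has an infinite free set. We use three classical facts, all of which can be found in [3, §§2–3].

* **(F1)** (Rowbottom) $\lambda\to(\omega)^{<\omega}_2$ implies $\lambda\to(\omega)^{<\omega}_{2^{\aleph_0}}$.
* **(F2)** (Devlin [1], Devlin–Paris [2]) $\mathrm{Fr}(\lambda)$ implies that $\lambda\to(\omega)^{<\omega}_2$ holds in $L$.
* **(F3)** (Kuratowski [6]) $\mathrm{Fr}(\aleph_n)$ fails for every $n<\omega$.

The next lemma is a standard minimality argument, included for completeness.

**Lemma 3.** *For infinite $\lambda$, if $\mathrm{Fr}(\lambda)$ fails then $\mathrm{Pr}^\star(\lambda)$ holds.*

*Proof.* Take an algebra on $\lambda$ with no infinite free set, and add Skolem functions for its expansion by $<$. There is still no infinite free set. Suppose that this algebra does not witness $\mathrm{Pr}^\star(\lambda)$. Passing to a subsequence of a counterexample shows that the closed set
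$$C=\{x\in\lambda^\omega: x(n)\notin\operatorname{cl}\{x(i):i>n\}\text{ for all }n\}$$
is nonempty. Let $x$ be its lexicographically least member, and put $M_n=\operatorname{cl}\{x(i):i\ge n\}$.

Deleting an entry keeps a sequence in $C$, so $x$ is increasing. Its range is not free. Thus $x(n)=\tau(x(0),\dots,x(n-1),\bar b)$ for some $n$, some term $\tau$ and some $\bar b$ from $M_{n+1}$. By elementarity of $M_n$, there are $z_0,\dots,z_{n-1}<x(n)$ in $M_n$ with $x(n)=\tau(\bar z,\bar b)$. Some $z_i$ lies outside $M_{n+1}$, since $x(n)$ does. Replacing $x(n)$ by this $z_i$ gives a smaller member of $C$, a contradiction. ∎

**Corollary 4.** *Over ZFC, $\neg\mathrm{KL}(2^{\aleph_0},2)$ is equiconsistent with the existence of a cardinal $\lambda$ with $\lambda\to(\omega)^{<\omega}_2$. Moreover, if $V=L$ and $\omega\le\lambda\le\chi$, then $\mathbb C_\chi$ forces $\neg\mathrm{KL}(\lambda,2)$ if and only if $\lambda\to(\omega)^{<\omega}_2$.*

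*Proof.* One direction of each assertion follows from (F1) and Theorem 1 with $\kappa=\omega$. For the other, work in any model where $\lambda\le2^{\aleph_0}$ and $\mathrm{KL}(\lambda,2)$ fails. Theorem 2 and Lemma 3 give $\mathrm{Fr}(\lambda)$. By (F2), $\lambda\to(\omega)^{<\omega}_2$ holds in $L$. ∎

## 5. The case of $\aleph_\omega$

Put $\lambda_m=\aleph_{2m+2}$. Koepke [5] proved that the following principle is consistent relative to a measurable cardinal. See also the proof of [3, Theorem 3.5], where his result is restated.

> **(K)** For every $c:\bigcup_l\prod_{m<l}\lambda_m\to2$ there are sets $X_m\subseteq\lambda_m$ of size $\lambda_m$ such that $c$ is constant on each $\prod_{m<l}X_m$.

Suppose we have countably many properties of points of $\prod_m\lambda_m$, each depending on finitely many coordinates. Then (K) makes all of them constant on one product $\prod_mX_m$: assign to each property its own sufficiently large level $l$. The same holds inside any product of sets of sizes $\lambda_m$.

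**Theorem 5.** *If (K) holds, then every $\mathbb C_\chi$ forces $\neg\mathrm{KL}(\aleph_\omega,\omega)$.*

*Proof.* Suppose not, and define $\mathfrak A$ as in Section 2. Its language is now countable. By (K), choose sets $X_m\subseteq\lambda_m$ of size $\lambda_m$ such that all members of $X=\prod_mX_m$ have the same type in $\mathfrak A$. Steps 1 and 2 use no other property of the blocks. So it suffices to choose $x\in X$ in a way that secures Step 3.

Call $y\in X$ *$(\tau,m)$-bad* if $\tau(y)$ is a condition with an extension that is incompatible with $\tau(y')$ for every $y'\in X$ differing from $y$ exactly at $m$. If all coordinates other than $m$ are fixed, these extensions form an antichain. So only countably many values of $y(m)$ make $y$ bad.

Let $B_{\tau,m}$ be the set of $z\in X$ that agree on $[m,\omega)$ with some $(\tau,m)$-bad sequence. Membership in $B_{\tau,m}$ depends on finitely many coordinates. If all coordinates other than $m$ are fixed, then at most
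$$\aleph_0\cdot\Big|\prod_{i<m}X_i\Big|<\lambda_m$$
values of $z(m)$ put $z$ in $B_{\tau,m}$.

Apply (K) inside $X$. This gives a product of sets of sizes $\lambda_m$ that is contained in or disjoint from each $B_{\tau,m}$. By the count above, it is disjoint from all of them. Choose $x$ in this product, and put $Y=\{y\in X:y=^*x\}$.

Now run Steps 1 and 2, taking $m$ so large that $y$ and $x$ also agree on $[m,\omega)$. Since $x\notin B_{\tau,m}$, the sequence $y$ is not $(\tau,m)$-bad. Hence the condition $p\cup\tau(y)$ is compatible with $\tau(y^\alpha)$ for some $\alpha\in X_m\setminus\{y(m)\}$. This is the conclusion of Step 3, and the same contradiction follows. ∎

**Corollary 6** (Shelah [9, Conclusion 2.4 and Remark 2.5]). *Relative to a measurable cardinal, it is consistent that $2^{\aleph_0}=\aleph_{\omega+1}$ and $\mathrm{KL}(\aleph_\omega,\aleph_n)$ fails for every $n<\omega$.*

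*Proof.* Start with (K). We may assume that $2^{\aleph_\omega}=\aleph_{\omega+1}$, because the standard collapse arranging this adds no subsets of $\aleph_\omega$ and so preserves (K). Add $\aleph_{\omega+1}$ Cohen reals. Then $2^{\aleph_0}=\aleph_{\omega+1}$, and $\mathrm{KL}(\aleph_\omega,\omega)$ fails by Theorem 5. By (F3), Lemma 3 and Theorem 2, $\mathrm{KL}(\aleph_n,\omega)$ holds. Transitivity now shows that $\mathrm{KL}(\aleph_\omega,\aleph_n)$ fails. ∎
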